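\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kro}[2]{\left(\frac{#1}{#2}\right)}

\title{A short evaluation of the density of primes in arithmetic progression having a prescribed primitive root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Fix an integer $g$ and a coprime residue class $a$ modulo $f$. Assuming the Generalized Riemann Hypothesis (GRH), Lenstra expressed the density of the primes in this class that have $g$ as a primitive root as an infinite series. Moree turned the series into an Euler product. We give a short proof of Moree's identity. The terms of index $m$ and $2m$ are taken together, and this reduces the problem to counting residue classes.
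\end{abstract}

\section{Introduction}

Write ${\cal G}$ for the set of integers other than $-1$ and the squares. Artin conjectured in 1927 that every $g\in{\cal G}$ is a primitive root modulo infinitely many primes $p$, and he predicted a density for these primes. A proof of the infinitude has recently been announced in \cite{OAI}. Hooley \cite{Hooley} showed under GRH that the density exists and is a rational multiple of
$$\prod_p\left(1-\frac{1}{p(p-1)}\right).$$
(The letters $p$ and $q$ are reserved for primes.)

Lenstra \cite{L} extended Hooley's result to primes in an arithmetic progression. Let $\zeta_n=e^{2\pi i/n}$, and let $K_n=\Q(\zeta_n,g^{1/n})$ be the splitting field of $X^n-g$.

\begin{Thm} {\rm \cite{L}}.
\label{lens}
Suppose that $g\in{\cal G}$, $1\le a\le f$ and $(a,f)=1$. Set $c_a(n)=1$ if the automorphism $\zeta_f\mapsto\zeta_f^a$ of $\Q(\zeta_f)$ fixes $\Q(\zeta_f)\cap K_n$ pointwise, and $c_a(n)=0$ if it does not. Define
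$$t(n)=\frac{c_a(n)}{[K_n(\zeta_f):\Q]},\qquad
\delta(a,f,g)=\sum_{n=1}^{\infty}\mu(n)t(n).$$
Under GRH, the primes $p\equiv a\pmod f$ having $g$ as a primitive root have natural density $\delta(a,f,g)$.
\end{Thm}

From this theorem we use only the definition of $\delta(a,f,g)$. Our aim is a simple proof of the following unconditional identity, due to Moree.

\begin{Thm} {\rm \cite[Theorem 2]{M2}}.
\label{main}
Suppose that $g\in{\cal G}$, $1\le a\le f$ and $(a,f)=1$. Take $h$ maximal such that $g$ is an $h$th power, and write $\Delta$ for the discriminant of $\Q(\sqrt g)$. Set
$$b=\frac{\Delta}{(f,\Delta)},\qquad
\gamma=\begin{cases}(-1)^{(b-1)/2}(f,\Delta)&\text{for odd }b,\\ 1&\text{for even }b.\end{cases}$$
Set $A(a,f,h)=0$ if $(a-1,f,h)>1$, and otherwise
$$A(a,f,h)=\prod_{p\mid(a-1,f)}\Big(1-\frac1p\Big)
\prod_{\substack{p\nmid f\\ p\mid h}}\Big(1-\frac1{p-1}\Big)
\prod_{\substack{p\nmid f\\ p\nmid h}}\Big(1-\frac1{p(p-1)}\Big).$$
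Then, with $\kro{\cdot}{\cdot}$ the Kronecker symbol,
$$\delta(a,f,g)=\frac{A(a,f,h)}{\varphi(f)}\left(1+\kro{\gamma}{a}
\frac{\mu(2|b|)}{\prod_{p\mid b,\ p\mid h}(p-2)\prod_{p\mid b,\ p\nmid h}(p^2-p-1)}\right).$$
\end{Thm}

Moree's proof \cite{M2} finds the numerator and the denominator of $t(n)$ separately. It starts from an extension of Hooley's degree formula, determines the fields $\Q(\zeta_f)\cap K_n$, and then sums the series in three cases.

The simplest earlier proof known to us is that of Lenstra, Moree and Stevenhagen \cite[\S\S2, 3, 5]{LMS}. Using Kummer theory and Schinzel's theorem on abelian binomials, they realize the Galois group of $\bigcup_n K_n$ as the kernel of a quadratic character on a product of profinite groups. They then integrate the local components of that character. Their method solves many other problems, but it requires this structure theory, and the case where $-g$ is a square needs separate attention.

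Here we compute the difference $t(m)-t(2m)$, for odd $m$, directly. It is a proportion of automorphisms, so it may be computed in any sufficiently large Galois number field. We take a cyclotomic field that already contains $\sqrt g$ and adjoin the real $m$th root of $g$. This root contributes only the factor $(m,h)/m$. What is left is the sum of a quadratic character over a set of residue classes, and on this set the character is either constant or has mean zero. No intersection of fields has to be determined, no Kummer theory or infinite Galois group is needed, and all $g\in{\cal G}$ are treated alike.

Sections \ref{facts}--\ref{proof} contain the proof. Section \ref{applic} shows that the same count also gives a direct proof of the main result of \cite{M1}.

\medskip
\noindent{\tt Remark}. What we claim as new is the route through identity (\ref{key}) below; the ingredients are known. Densities are viewed as proportions in a Galois group in \cite{L,LMS}, and in \cite{LMS} the correction factor is obtained from a character sum. The condition $\kro gp=-1$ is singled out in Moree's heuristic \cite{M1}. Fan and Pollack \cite[\S4]{FP} likewise sieve by odd moduli with the weight $(1-\kro gp)/2$. Lemma \ref{radical} is a form of the classical degree formula for odd radicals (cf.\ \cite[pp.~213--214]{Hooley}), and we prove it by textbook arguments. The function $\rho$ of Section \ref{euler} is the function $1/w$ of \cite{M2} with a congruence condition built in.

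\section{Some facts on radicals and characters}
\label{facts}

The notation of Theorems \ref{lens} and \ref{main} stays in force. Since $g$ is not a square, $h$ is odd. Besides the isomorphism ${\rm Gal}(\Q(\zeta_M)/\Q)\cong(\Z/M\Z)^*$, we use two standard facts.

\medskip
\noindent{\bf (A)} Automorphisms of two Galois number fields have a common extension to the compositum if and only if they agree on the intersection, and the extension is then unique.

Hence, if $L$ is any Galois number field containing $K_n(\zeta_f)$, then $t(n)$ is the proportion of the $\sigma\in{\rm Gal}(L/\Q)$ that send $\zeta_f$ to $\zeta_f^a$ and fix $K_n$ pointwise.

\medskip
\noindent{\bf (B)} (See \cite[Theorem 2.2.9]{Cohen} and \cite[\S\S9.1--9.3]{MV}.) For $u\ge1$ the symbol $\kro Du$ is multiplicative in $D$. If $D\neq0$ and $D\equiv0,1\pmod4$, then $u\mapsto\kro Du$ is a Dirichlet character modulo $|D|$. The character $\chi=\kro{\Delta}{\cdot}$ is primitive: for every positive divisor $k<|\Delta|$ of $\Delta$ there is a $v_0\equiv1\pmod k$ with $\chi(v_0)=-1$. Its Gauss sum $\sum_{x=1}^{|\Delta|}\chi(x)\zeta_{|\Delta|}^x$ is a square root of $\Delta$.

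Hence $\sqrt g\in\Q(\zeta_{|\Delta|})$, and the automorphism $\zeta_{|\Delta|}\mapsto\zeta_{|\Delta|}^u$ multiplies $\sqrt g$ by $\chi(u)$.

\medskip
Given an odd integer $m\ge1$, let $\alpha$ be the real $m$th root of $g$, and put
$$M=fm|\Delta|,\qquad
U_m=\{u\in(\Z/M\Z)^*:\ u\equiv a\ ({\rm mod}\ f),\ u\equiv1\ ({\rm mod}\ m)\}.$$

\begin{lem}
\label{radical}
Every automorphism of $F=\Q(\zeta_M)$ has $m/(m,h)$ extensions to $F(\alpha)$, and exactly one of them fixes $\alpha$.
\end{lem}
{\it Proof}. Let $d=[F(\alpha):F]$. The norm of $\alpha$ to $F$ is $\alpha^d$ times a power of $\zeta_m$, so $\alpha^d\in F$. Complex conjugation commutes with all automorphisms of $F$, so all conjugates of the real number $\alpha^d$ are real. They are $m$th roots of $g^d$, and only one such root is real. Thus $\alpha^d\in\Q$.

The minimal polynomial of $\alpha$ over $F$ is therefore $X^d-\alpha^d\in\Q[X]$. Any automorphism of $F$ fixes this polynomial. It therefore has exactly one extension sending $\alpha$ to each of the $d$ roots.

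It remains to find $d$. By the above, it is the least $k\ge1$ with $\alpha^k\in\Q$, that is, with $g^k$ an $m$th power. Let $e$ be the gcd of the exponents in the prime factorization of $|g|$, so that $h$ is the odd part of $e$. As $m$ is odd, $g^k$ is an $m$th power if and only if $m\mid ke$, or equivalently $m\mid kh$. So $d=m/(m,h)$. \qed

\begin{lem}
\label{character}
The sum $\sum_{u\in U_m}\chi(u)$ equals $\kro{\gamma}{a}|U_m|$ if $b\mid m$, and $0$ if $b\nmid m$.
\end{lem}
{\it Proof}. Suppose that $b\mid m$. Then $b$ is odd and $\Delta=\gamma b^*$, where $b^*=(-1)^{(b-1)/2}b\equiv1\pmod4$. In particular $\gamma\equiv\Delta\equiv0$ or $1\pmod4$. Since $\gamma\mid f$ and $b^*\mid m$, fact (B) gives for every $u\in U_m$
$$\chi(u)=\kro{\gamma}{u}\kro{b^*}{u}=\kro{\gamma}{a}\kro{b^*}{1}=\kro{\gamma}{a}.$$

Suppose that $b\nmid m$. As $b$ is coprime to $f/(f,\Delta)$, we have $\Delta\nmid fm$. So there is a $v_0\equiv1\pmod{(fm,\Delta)}$ with $\chi(v_0)=-1$. By the Chinese remainder theorem we can choose $v\equiv v_0\pmod{\Delta}$ with $v\equiv1\pmod{fm}$. Multiplication by $v$ permutes $U_m$ and changes the sign of $\chi$, so the sum vanishes. \qed

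\section{Euler products}
\label{euler}

For squarefree $m$ put $\rho(m)=\prod_{p\mid m}\rho(p)$, where
$$\rho(p)=\frac{(p,h)}{p}\cdot
\begin{cases}
1/(p-1)&\text{if }p\nmid f,\\
1&\text{if }p\mid f\text{ and }p\mid a-1,\\
0&\text{if }p\mid f\text{ and }p\nmid a-1.
\end{cases}$$
Since $\sum_p\rho(p)$ converges, the series $\sum\mu(m)\rho(m)$ converges absolutely.

\begin{lem}
\label{products}
Let $B=\prod_{p\mid b,\ p\mid h}(p-2)\prod_{p\mid b,\ p\nmid h}(p^2-p-1)$. Then
$$\sum_{2\nmid m}\mu(m)\rho(m)=2A(a,f,h),\qquad
\sum_{2\nmid m,\ b\mid m}\mu(m)\rho(m)=-2A(a,f,h)\frac{\mu(2|b|)}{B}.$$
\end{lem}
{\it Proof}. Comparing factors, we see that $A(a,f,h)=\prod_p(1-\rho(p))$; a prime dividing $(a-1,f,h)$ contributes the factor $0$. Also $\rho(2)=1/2$, because $h$ is odd and $(a,f)=1$. This proves the first formula.

Note that $B\ne0$, as $h$ is odd. If $b$ is even, both sides of the second formula vanish. If $b$ is odd, it is squarefree and coprime to $f$, because no odd prime divides $\Delta$ twice. Then $B=\prod_{p\mid b}(\rho(p)^{-1}-1)$, and the sum equals
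$$\prod_{p\mid b}(-\rho(p))\prod_{p\nmid 2b}(1-\rho(p))=2A(a,f,h)\frac{\mu(|b|)}{B}.$$
Finally, $\mu(|b|)=-\mu(2|b|)$. \qed

\section{Proof of Theorem \ref{main}}
\label{proof}

Let $m$ be odd and squarefree, and take $\alpha$, $M$ and $U_m$ as in Section \ref{facts}. We have $K_m=\Q(\zeta_m,\alpha)$. Since $g=\alpha^m$ is an odd power of $\alpha$, we also have $K_{2m}=K_m(\sqrt\alpha)=K_m(\sqrt g)$. The Galois number field $L=\Q(\zeta_M,\alpha)$ contains both of these fields, as well as $\zeta_f$. So by (A), the difference $t(m)-t(2m)$ is the proportion of the $\sigma\in{\rm Gal}(L/\Q)$ satisfying
$$\sigma(\zeta_f)=\zeta_f^a,\qquad\sigma(\zeta_m)=\zeta_m,\qquad
\sigma(\sqrt g)=-\sqrt g,\qquad\sigma(\alpha)=\alpha.$$
Write $\sigma(\zeta_M)=\zeta_M^u$. The first three conditions say that $u\in U_m$ and $\chi(u)=-1$. By Lemma \ref{radical}, the fourth holds for a fraction $(m,h)/m$ of the $\sigma$ with any given $u$. Therefore
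\begin{equation}
\label{key}
t(m)-t(2m)=\frac{(m,h)}{m}\cdot\frac1{\varphi(M)}\sum_{u\in U_m}\frac{1-\chi(u)}2 .
\end{equation}

The two congruences defining $U_m$ are compatible if and only if $(f,m)\mid a-1$. In that case they define one coprime class modulo ${\rm lcm}(f,m)$, out of $\varphi(f)\prod_{p\mid m,\ p\nmid f}(p-1)$. So in all cases
$$\frac{(m,h)}{m}\cdot\frac{|U_m|}{\varphi(M)}=\frac{\rho(m)}{\varphi(f)}.$$
Omitting the condition on $\sqrt g$ from the count shows that $0\le t(2m)\le t(m)=\rho(m)/\varphi(f)$. Thus the series for $\delta(a,f,g)$ converges absolutely, and we may pair its terms:
\begin{equation}
\label{paired}
\delta(a,f,g)=\sum_{2\nmid m}\mu(m)\big(t(m)-t(2m)\big).
\end{equation}
Inserting (\ref{key}), and applying first Lemma \ref{character} and then Lemma \ref{products}, we obtain
\begin{align*}
\delta(a,f,g)
&=\frac1{2\varphi(f)}\Bigg(\sum_{2\nmid m}\mu(m)\rho(m)
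-\kro{\gamma}{a}\sum_{2\nmid m,\ b\mid m}\mu(m)\rho(m)\Bigg)\\
&=\frac{A(a,f,h)}{\varphi(f)}\left(1+\kro{\gamma}{a}\frac{\mu(2|b|)}{B}\right).
\end{align*}
This is the asserted formula. \qed

\medskip
\noindent{\tt Remark}. The integrality of $g$ was not used. The proof applies unchanged to every rational $g$ other than $-1$ and the squares.

\section{Applications}
\label{applic}

The consequences of Theorem \ref{main} for vanishing densities, equidistribution and Rodier's conjecture can be found in \cite[\S5]{M2}. We mention two results whose proofs are shortened by the present argument.

\medskip
\noindent{\bf 1)}. {\it Hooley's constant}. For $a=f=1$ we have $b=\Delta$ and $\kro\gamma a=1$. The proof above then evaluates Hooley's series $\sum\mu(n)/[K_n:\Q]$ without computing $[K_n:\Q]$ for any even $n$.

\medskip
\noindent{\bf 2)}. {\it Asymptotically exact heuristics}. Among the non-squares modulo an odd prime $p$, the proportion of primitive roots is $2\varphi(p-1)/(p-1)$. This led Moree \cite{M1} to the sum
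$$H(x)=2\sum_{\substack{2<p\le x,\ p\equiv a\ ({\rm mod}\ f)\\ (g/p)=-1,\ (p-1,h)=1}}\frac{\varphi(p-1)}{p-1}.$$
He evaluated it and compared the result with Theorem \ref{main}. In this way he obtained the next theorem, which shows that under GRH the sum $H(x)$ predicts the correct density. Identities (\ref{key}) and (\ref{paired}) prove it without evaluating either side.

\begin{Thm} {\rm \cite{M1}}.
For every $c>0$ we have
$$H(x)=\delta(a,f,g)\,{\rm Li}(x)+O_{c,f,g}(x\log^{-c}x).$$
\end{Thm}
{\it Proof}. For an odd prime $p$, the quantity
$$\sum_{2\nmid m,\ m\mid p-1}\mu(m)\frac{(m,h)}m=\prod_{q\mid p-1,\ q>2}\Big(1-\frac{(q,h)}q\Big)$$
equals $2\varphi(p-1)/(p-1)$ if $(p-1,h)=1$, and $0$ otherwise. Moreover, $\kro gp=\chi(p)$ when $p\nmid2g$. Hence
$$H(x)=\sum_{2\nmid m}\mu(m)\frac{(m,h)}mN_m(x)+O(1),$$
where $N_m(x)$ counts the primes $p\le x$ lying in the classes $u\in U_m$ with $\chi(u)=-1$.

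The Siegel--Walfisz theorem \cite[\S11.3]{MV} says that, for fixed $C>0$ and $M\le\log^Cx$, each coprime class modulo $M$ contains ${\rm Li}(x)/\varphi(M)+O_C(x\log^{-C}x)$ primes up to $x$. Put $y=\log^cx$ and take $C=3c$. For odd squarefree $m\le y$ we have $M=O(y)$, so (\ref{key}) gives
$$\frac{(m,h)}mN_m(x)=\big(t(m)-t(2m)\big){\rm Li}(x)+O(x/y^2).$$
For $m>y$ we use $N_m(x)\le x/m$ and $0\le t(m)-t(2m)\le h/(m\varphi(m))$. These $m$ contribute $O(x/y)$ to $H(x)$ and $O(1/y)$ to the series (\ref{paired}). Summing over $m$ completes the proof. \qed

\begin{thebibliography}{9}

\bibitem{Cohen} H. Cohen, {\it Number Theory. Vol.~I. Tools and Diophantine Equations}, Graduate Texts in Mathematics 239, Springer, New York, 2007.

\bibitem{FP} K. Fan and P. Pollack, Counting primes with a given primitive root, uniformly, arXiv:2505.05601.

\bibitem{Hooley} C. Hooley, On Artin's conjecture, {\it J. Reine Angew. Math.} {\bf 225} (1967), 209--220.

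\bibitem{L} H. W. Lenstra, Jr., On Artin's conjecture and Euclid's algorithm in global fields, {\it Invent. Math.} {\bf 42} (1977), 201--224.

\bibitem{LMS} H. W. Lenstra, Jr., P. Moree and P. Stevenhagen, Character sums for primitive root densities, {\it Math. Proc. Cambridge Philos. Soc.} {\bf 157} (2014), 489--511; arXiv:1112.4816.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, {\it Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, Cambridge, 2007.

\bibitem{M1} P. Moree, On primes in arithmetic progression having a prescribed primitive root, {\it J. Number Theory} {\bf 78} (1999), 85--98.

\bibitem{M2} P. Moree, On primes in arithmetic progression having a prescribed primitive root.~II, {\it Funct. Approx. Comment. Math.} {\bf 39} (2008), 133--144; arXiv:0707.3062 (whose numbering we follow).

\bibitem{OAI} OpenAI, Primitive roots for every admissible integer base, preprint (2026), {\tt github.com/openai/math}.

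\end{thebibliography}
\end{document}
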